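\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newcommand{\PDL}{\ensuremath{\mathrm{PDL}}}
\newcommand{\lp}{\mathsf{loop}}
\newcommand{\PDLl}{\ensuremath{\mathrm{PDL}(\lp)}}
\newcommand{\PDLw}{\ensuremath{\mathrm{PDL}(\mathsf W)}}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathbb A}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}

\title{Separating Dynamic Logics on Parse Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Propositional dynamic logic (PDL) on finite ordered trees, also known as
Regular XPath, is a standard language for constraints on parse trees.
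With loop tests it captures first-order logic with parameter-free monadic
transitive closure, and with subtree tests it captures first-order logic
with full monadic transitive closure. It has been an open question whether
these three languages differ. We prove that both inclusions are strict.
In particular, Regular XPath is not closed under path intersection or
complement, and parameters cannot be eliminated from monadic transitive
closure on trees. Both proofs show that an automaton which evaluates a
whole tree need not reveal the values of its subtrees.
\end{abstract}

\section{Introduction}

A constraint on parse trees often refers to a property of a constituent:
the value of a subexpression in a program, or whether two positions are
linked inside a phrase. \emph{Propositional dynamic logic on trees}
(\PDL), introduced to linguistics by Kracht~\cite{kracht95}, states
constraints by walking through the tree. Boral and Schmitz~\cite{bs}
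advocate it for refining natural language grammars and for filtering the
parses of programs, and they determine the complexity of checking it on
parse forests. Such applications raise the question of what \PDL\ can
express. Afanasiev et al.~\cite{pdltree} singled this out as the most
important open question about the logic.

The first-order part of the answer is due to Marx~\cite{marx}. Beyond it,
characterisations are known for two extensions. A \emph{loop test} asks
whether a walk can return to its starting node. Ten Cate~\cite{tc} showed
that the resulting logic \PDLl\ captures $\mathrm{FO}^*$, first-order logic
with parameter-free monadic transitive closure. A \emph{subtree test}
evaluates a formula within the current subtree. Ten Cate and
Segoufin~\cite{tcs} showed that the resulting logic \PDLw\ captures
FO(MTC), where parameters are allowed, and that it is weaker than monadic
second-order logic (MSO). These works leave open whether either extension
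is needed. To our knowledge, not even \PDL\ and FO(MTC) had been separated
on ordered trees.
\medskip

In this paper we settle both questions (Theorem~\ref{th-main}):
\[
 \PDL\;\subsetneq\;\PDLl=\mathrm{FO}^*\;\subsetneq\;
 \PDLw=\mathrm{FO(MTC)}\;.
\]
The separating properties come from two evaluation problems, described in
Section~\ref{sec-eval}.
\begin{enumerate}
\item \PDL\ can decide whether an arithmetic expression over $+$ and
  $\times$ is odd. Loop tests can also find its odd \emph{subexpressions},
  but \PDL\ cannot.
\item When a tree describes a network of coindexation links, \PDL\ can
  decide whether two indices of the root are linked. Subtree tests can do
  the same \emph{within each constituent}, but loop tests cannot.
\end{enumerate}
Neither separation requires marked nodes: both hold for tree languages.

The closest techniques are those of Boja\'nczyk and
Colcombet~\cite{bc06,bc08} for tree-walking automata, recently developed
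further by Martynova and Okhotin~\cite{mo}. We borrow from the former the
use of idempotent patterns, and the insight that on such patterns an
automaton can do little besides depth-first search. Repeating a pattern
construction once per nesting level goes back to~\cite{bsss,tcs}. Our
situation differs from the separations from MSO in these papers, because
a walking automaton \emph{can} evaluate our trees. Subtrees with different
values therefore cannot be made equivalent. We instead analyse all the
ways in which an automaton can tell them apart, and then build a context
that hides the difference at every node at once.

\section{Propositional Dynamic Logic on Trees}

\subsection{Syntax and Semantics}

Trees are finite, ordered and labelled over a finite alphabet. Node and
path formul\ae\ are given by
\begin{align*}
 \varphi&::=a\mid\top\mid\neg\varphi\mid\varphi\wedge\varphi\mid
   \langle\pi\rangle\varphi\;,\\
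 \pi&::={\downarrow}\mid{\rightarrow}\mid\pi;\pi\mid\pi+\pi\mid\pi^*\mid
   \pi^{-1}\mid\varphi?\;.
\end{align*}
Here $a$ tests the label, $\downarrow$ is the child relation and
$\rightarrow$ the next-sibling relation. The path operators are
composition, union, reflexive transitive closure, converse and test. The
formula $\langle\pi\rangle\varphi$ holds at a node if $\varphi$ holds at
one of its $\pi$-successors. A node formula \emph{defines} the set of
trees whose root satisfies it.

The logic \PDLl\ adds node formul\ae\ $\lp(\pi)$, true at $n$ if $\pi$
relates $n$ to itself. It is also known as Regular XPath$^\approx$. The
logic \PDLw\ adds instead $\mathsf W\varphi$, true at $n$ if the subtree
at $n$, taken as a tree of its own, satisfies $\varphi$.

FO(MTC) extends first-order logic with transitive closures of definable
binary relations. In $\mathrm{FO}^*$, the formula defining such a relation
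may have no further free variable. The logics \PDLl\ and $\mathrm{FO}^*$
define the same tree languages~\cite{tc}, and so do \PDLw\ and
FO(MTC)~\cite{tcs}. In particular $\PDLl\subseteq\PDLw$. Our lower bounds
do not rely on these results.

\subsection{Walkers}

From now on every label has an arity, at most two. A \emph{pattern} of
arity $r$ is a tree in which $r$ leaves are numbered holes. Its
\emph{ports} are its root, numbered $0$, and its holes. A \emph{context}
is a pattern of arity one, and $\square$ is the trivial context.

We use tree-walking automata whose states sit on the edges of the tree. A
\emph{walker} has a finite set $X=D\uplus U$ of \emph{down} and \emph{up}
states, and finite sets of \emph{sources} and \emph{sinks}. The letters
$d$ and $u$ always denote down and up states, and $q_i$ denotes the state
$q$ at port $i$. A \emph{behaviour} of arity $r$ is a set of transitions
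\[
 \text{from some $d_0$, $u_i$ or source}\quad
 \text{to some $u_0$, $d_j$ or sink}\qquad(1\leq i,j\leq r)\;.
\]
A walker assigns to each label $f$ a behaviour $\delta(f)$ of the same
arity. It also has a \emph{root relation}, from up states and sources to
down states and sinks.

The \emph{graph} of a walker on a tree has as vertices the sources, the
sinks, and the pairs $(n,q)$ of a node and a state. Each node contributes
the transitions of its label, with itself as port $0$ and its children as
the other ports. The root relation contributes edges at the root. By
Kleene's theorem, there is a path formula $\pi_{p,q}$ that relates $n$ to
$n'$ iff $(n,p)$ reaches $(n',q)$.

The behaviour of a pattern consists of the transitions realised by paths
in its graph, without the root relation. It is determined by the
behaviours of the parts of the pattern, by gluing ports and taking paths.
This operation makes sense for arbitrary behaviours, and we write it like
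substitution: $gg'$ is $g$ placed above $g'$, and $\gamma(x,\square)$ is
$\gamma$ with $x$ in its first hole. A nullary behaviour is also read as
a relation from $D$ to $U$.

\section{Evaluating Parse Trees}\label{sec-eval}

An \emph{algebra} interprets each label as a partial operation on a finite
set of \emph{values}. A tree is \emph{valid} if its value is defined, and
we keep only the values of valid trees. Each of our two algebras has a
distinguished binary label, and two values $v_0,v_1$ that form a group
under it, with identity $v_0$. A \emph{carry} is a node with this label
whose two subtrees both have value $v_1$. The \emph{carry language}
consists of the valid trees with an even number of carries.

\subsection{Application: Arithmetic Expressions}

The algebra $\A_1$ is the two-element field, with labels $0,1,+,\times$.
Its trees are the abstract syntax trees of the grammar
$S\to S+S\mid S\times S\mid 0\mid 1$. A carry is an addition of two odd
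operands.

\begin{example}[A Reversible Evaluator]\label{ex-eval}
The following deterministic walker has states $d^0,d^1,u^0,u^1$ and an
empty root relation. When it enters a subtree of value $v$ in state $d^b$,
it leaves it in state $u^{b+v}$, in the manner of the register programs
of~\cite{boc}:
\begin{align*}
 v\in\{0,1\}:&\quad d^b_0\to u^{b+v}_0\;,\\
 +:&\quad d^b_0\to d^b_1,\quad u^b_1\to d^b_2,\quad u^b_2\to u^b_0\;,\\
 \times:&\quad d^0_0\to d^0_1,\quad u^0_1\to u^0_0,\quad u^1_1\to d^0_2,\\
 &\quad d^1_0\to d^1_2,\quad u^1_2\to u^1_0,\quad u^0_2\to d^1_1\;.
\end{align*}
This is checked by induction, on the four pairs of operands. The same
check shows that every vertex at a child of $n$ reaches an up state at
$n$, with one exception. If $n$ is a product of two zeros, there is a
cycle $u^1_1,d^0_2,u^0_2,d^1_1$.
\end{example}

\begin{proposition}\label{prop-up1}
The carry language of $\A_1$ is definable in \PDLl.
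\end{proposition}
\begin{proof}
By Example~\ref{ex-eval}, a node $n$ labelled $\times$ is a product of two
zeros iff the state $u^1$ at its first child reaches no up state at $n$.
This is a negated loop test. Delete the transition $u^1_1\to d^0_2$ at
these nodes. This preserves the behaviour of every subtree. It also makes
the graph acyclic, as one sees by considering the highest node that
contributes an edge to a cycle. Let $\pi'_{p,q}$ be the path formul\ae\ of
the modified graph. Then
\[
 \lp(\pi'_{d^0,u^1})\wedge\lp(\pi'_{d^1,u^0})
\]
holds at every node of value $1$. If it held at a node of value $0$, then
by determinism $u^0$ and $u^1$ would reach each other at this node,
against acyclicity. So carries are definable, and a depth-first traversal
counts them modulo two.
\end{proof}

\subsection{Application: Coindexation}

Suppose that each constituent exposes a bounded number of indices, called
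\emph{strands}, and that productions link some of them. Let
$\Sigma=L\uplus R$, with $L=\{l_1,\dots,l_{12}\}$ and
$R=\{r_1,\dots,r_{12}\}$. A tree describes an undirected \emph{network} on
the pairs of a node and a strand. The labels are as follows.
\begin{itemize}
\item The constant $\iota$ links each $l_i$ to $r_i$.
\item The constant $Y$ links the strands within each block of a fixed
  partition of $L$ into four \emph{triples} and of $R$ into six pairs.
\item For $\alpha\in\Sym(\Sigma)$, the unary label $\alpha$ links each
  strand $s$ of the child to the strand $\alpha s$ of the node.
\item The binary label $\circ$ links $l_i$ of the node to $l_i$ of the
  first child, $r_i$ of the first child to $l_i$ of the second, and $r_i$
  of the second child to $r_i$ of the node.
\end{itemize}
A tree is valid if every component of its network contains a strand of the
root. Its value is then the partition of $\Sigma$ induced at the root.
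This defines the algebra $\A_2$.

A value is a \emph{matching} if all its blocks are pairs; we then write
$v(s)$ for the strand paired with $s$. A matching is a \emph{bijection} if
it pairs $L$ with $R$. Bijections form a group under $\circ$. To define
carries, we take $v_0=\iota$ and any bijection $v_1$ of order two.

\begin{proposition}\label{prop-up2}
The carry language of $\A_2$ is definable in \PDLw.
\end{proposition}
\begin{proof}
By Kleene's theorem, some path formula $\pi_{s,s'}$ relates $n$ to $n'$
iff $(n,s)$ and $(n',s')$ are connected. This suffices to express
validity. The formula $\mathsf W\langle\pi_{s,s'}\rangle
\neg\langle\downarrow^{-1}\rangle\top$ states that $s$ and $s'$ are
connected within the current subtree. So carries are definable, and we
count them as before.
\end{proof}

\begin{example}[A Connecting Context]\label{ex-conn}
Choose $\alpha$ so that every block of $\alpha Y$ meets both $L$ and $R$.
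Some block then has two right strands. For suitable $\beta$, the context
$\alpha Y\circ\beta\square$ connects any two given strands of its hole, and
it always preserves validity. By stacking such contexts we get a context
$C_0$ that preserves validity and connects all the strands of its hole.
\end{example}

\begin{example}[Probes]\label{ex-probe}
Group the triples of $Y$ into two couples. In each couple $(T,T')$ add two
links, in one of two shapes. A \emph{lollipop} links a strand of $T$ to a
strand of $T'$, and links the other two strands of $T'$ together. A
\emph{bubble} links two strands of $T$ to two strands of $T'$, one to one.
Either way the couple is connected and has two unlinked strands.

Let $\alpha$ send the eight linked strands into $L$. Let $v$ be a matching
that realises the four links with eight of its right strands, and pairs
its other right strands with left strands. Then $v\circ\alpha Y$ is valid
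and is a matching. We call $(v,\alpha)$ a \emph{probe}, and say that it
\emph{exposes} the strands that $\alpha$ sends into $R$. Using lollipops,
we can expose any strands $a$ and $b$ in such a way that $v\circ\alpha Y$
pairs $\alpha a$ with $\alpha b$ only if $a$ and $b$ lie in one block of
$Y$.
\end{example}

\section{Expressiveness Results}

\begin{theorem}\label{th-main}
The carry language of $\A_1$ is definable in \PDLl\ but not in \PDL. The
carry language of $\A_2$ is definable in \PDLw\ but not in \PDLl. Hence
$\PDL\subsetneq\mathrm{FO}^*\subsetneq\mathrm{FO(MTC)}$ on finite ordered
trees.
\end{theorem}

The upper bounds are Props.~\ref{prop-up1} and~\ref{prop-up2}. The lower
bounds follow from Props.~\ref{prop-logic}, \ref{prop-one}
and~\ref{prop-two} below.

\begin{corollary}
The relations definable by \PDL\ path formul\ae\ are closed neither under
intersection nor under complement. Some language of a deterministic
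tree-walking automaton with one pebble is not definable in \PDL.
\end{corollary}
\begin{proof}
The formula $\lp(\pi)$ is equivalent to $\langle\pi\cap\top?\rangle\top$,
and intersection is definable from union and complement. An automaton can
evaluate a subexpression by placing its pebble there and running
Example~\ref{ex-eval}, so it can count carries modulo two.
\end{proof}

\subsection{Expansions and Tame Walkers}

Fix one of the two algebras. A context is \emph{total} if it preserves
validity, and \emph{neutral} if it also preserves values. An
\emph{expansion} is a pair $(h,C)$, where $C$ is a total context and $h$
maps
\begin{itemize}
\item each constant to a valid tree with the same value,
\item each unary label to a nontrivial total context with the same effect
  on values,
\item each binary label $f$ to a pattern $I_0[f(I_1,I_2)]$ with neutral
  contexts $I_j$.
\end{itemize}
It sends a valid tree $t$ to the valid tree $C[h(t)]$, where $h$ replaces
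every node by its pattern. The roots of these copies of patterns are the
\emph{joints}. \emph{Refining} $(h,C)$ by $(h',C')$ gives the expansion
$(hh',C[h(C')])$, whose joints are among those of $(h,C)$.

The \emph{view} of a walker at a node $n$ is the reachability relation of
its whole graph, restricted to the sources, the sinks and the states at
$n$. The \emph{forward view} only records which sinks each state at $n$
reaches. Both notions are \emph{local}: the view at a node of an occurrence
of a pattern is determined by the pattern and the views at its ports.
Indeed, a path that leaves the pattern can only come back through the same
port. Likewise, the views in a context at the top of the tree are
determined by the view at its hole.

A walker is \emph{tame} if, for some expansion, its view is the same at all
the joints of all the trees $C[h(t)]$ with $t$ valid. It is \emph{forward
tame} if this holds for the forward view. An expansion \emph{induces} a
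walker with the same states: its behaviour for $f$ is that of $h(f)$, and
its root relation incorporates $C$. If an induced walker is (forward)
tame, then so is the original one, by refinement.

\begin{proposition}\label{prop-logic}
If every walker is forward tame, the carry language is not definable in
\PDL. If every walker is tame, it is not definable in \PDLl.
\end{proposition}
\begin{proof}
Call a formula \emph{uniform} for $(h,C)$ if its truth at a node of
$C[h(t)]$, for $t$ valid, depends only on the node of $C$ or of a pattern
$h(f)$ of which it is a copy. Refinement preserves uniformity. We show by
induction on $\varphi$ that every expansion has a refinement for which
$\varphi$ is uniform. Labels and Boolean connectives are immediate.

Let $\varphi$ be $\langle\pi\rangle\psi$ or $\lp(\pi)$. First make its
proper node subformul\ae\ uniform. Turn $\pi;\psi?$, respectively $\pi$,
into a finite automaton over tests and the moves `to the $i$th child' and
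`from an $i$th child to its parent'. Take its product with $C[h(t)]$. In
the first case, add an edge from each final state to a sink. Subdivide each
move across the edge above a joint by a vertex, named by the joint, the
move and the target state.

Since the tests are uniform, the part of this graph inside a copy of $h(f)$
depends only on $f$, and the part inside $C$ is fixed. So the new vertices
form the graph of a walker on $t$. Refine by an expansion that makes its
forward view, respectively its view, constant. By locality, applied to the
product graph, $\varphi$ is now uniform.

Thus every formula is uniform for some $(h,C)$, and after a further
refinement $C\neq\square$. The formula then has the same truth value at the
roots of all the trees $C[h(t)]$. Let $f$ be the distinguished label, and
let $t_0,t_1$ have values $v_0,v_1$. Count the carries in the four trees
\[
 C[h(f(t_a,t_b))]=C\big[I_0[f(I_1[h(t_a)],I_2[h(t_b)])]\big]\;,\qquad
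 a,b\in\{0,1\}\;.
\]
The number of carries in the left operand depends only on $a$, that in the
right operand only on $b$, and that in $C[I_0]$ only on $a+b\bmod 2$. Each
contributes an even total. The displayed node $f$ is a carry exactly once.
The grand total is odd, so the carry language contains some but not all of
the four trees.
\end{proof}

\subsection{The Structure of Reduced Walkers}

The transitions between states of a unary behaviour $g$ fall into two
\emph{through relations} $g^\downarrow\subseteq D\times D$ and
$g^\uparrow\subseteq U\times U$, and two sets of \emph{reflections}
$g^\cup\subseteq D\times U$ and $g^\cap\subseteq U\times D$. A walker is
\emph{reduced} if no through relation of a neutral context is a product of
two relations via a set smaller than $D$, respectively $U$.

\begin{proposition}\label{prop-red}
A walker that is not (forward) tame, and has the fewest states among such
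walkers, is reduced.
\end{proposition}
\begin{proof}[Proof Idea]
Otherwise we insert the context on every edge and use the smaller set as
states. The full proof is in App.~\ref{ax-red}.
\end{proof}

The \emph{symmetries} of $\A_1$ are the two permutations of $\{0,1\}$, and
those of $\A_2$ are the elements of $\Sym(\Sigma)$. A total context is
\emph{transparent} if it acts on values as a symmetry. The behaviours of
transparent contexts form a finite monoid $M$. Choose an idempotent $e$ in
its minimal ideal. Then $G=eMe$ is a group with identity $e$. Since the
minimal ideal consists of behaviours of nontrivial contexts, taking a power
gives a neutral context $E\neq\square$ with behaviour $e$.

An element $g\in G$ \emph{lifts} a symmetry $\alpha$ if it is the behaviour
of a context acting as $\alpha$. Every symmetry has a lift, and the pairs
$(g,\alpha)$ form a finite group. A \emph{$v$-tree} is a behaviour $x=ex$
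of a valid tree with value $v$. A lift of $\alpha$ maps the $v$-trees
bijectively to the $\alpha v$-trees. A \emph{gate with unit} $\nu=e\nu$ is
a binary behaviour $\gamma$ such that
\[
 \gamma=e\gamma(e,e)\qquad\text{and}\qquad
 \gamma(\nu,\square)=\gamma(\square,\nu)=e\;.
\]

\begin{proposition}\label{prop-group}
For a reduced walker, the following hold.
\begin{enumerate}
\item[(a)] The relation
  ${\leq}=e^\downarrow\cup e^\uparrow\cup e^\cup\cup e^\cap$ is a preorder
  on $X$, and a partial order on each of $D$ and $U$.
\item[(b)] The group $G$ acts faithfully on $X$, preserving $D$, $U$ and
  $\leq$. We have $(d,d')\in g^\downarrow$ iff $d\leq gd'$, and
  $(u,u')\in g^\uparrow$ iff $gu\leq u'$. If $x=ex$ is nullary, then
  $(d,u)\in x$ iff $(gd,gu)\in gx$.
\item[(c)] If $v$ is the identity element of a binary label $f$ and $\nu$
  is a $v$-tree, then some pattern $I_0[f(I_1,I_2)]$ with neutral $I_j$
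  behaves as a gate with unit $\nu$.
\end{enumerate}
\end{proposition}
\begin{proof}[Proof Idea]
This adapts the classical description of groups of binary
relations~\cite{mp}. The full proof is in App.~\ref{ax-red}.
\end{proof}

We often use that $q\leq gq$ or $gq\leq q$ implies $gq=q$, since $g$ has
finite order. We write $\dn Z$ and $\up Z$ for downward and upward closures
under $\leq$.

A \emph{thread} of a nullary behaviour $x=ex$ is a pair $(d,u)\in x$ with
$d\not\leq u$, such that no other $(d',u')\in x$ has $d\leq d'$ and
$u'\leq u$. Its two states are \emph{partners}. From $x=ex$ we get
\begin{equation}\label{eq-thread}
 (d,u)\in x\quad\text{iff}\quad d\leq u,\ \text{or }d\leq d'\text{ and }
 u'\leq u\text{ for a thread }(d',u')\;.
\end{equation}

Fix a gate $\gamma$ with unit $\nu$, and write $\to$ for its transitions.
For $i\in\{1,2\}$, a state $d$ is \emph{on side $i$} if $d_0\to d_i$, and a
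state $u$ is on side $i$ if $u_i\to u_0$. A set of states is \emph{closed
under predecessors} for a behaviour if it contains the origin of every
transition from a state to one of its members.

\begin{proposition}\label{prop-thread}
Let $e$ be any idempotent satisfying Prop.~\ref{prop-group}(a), and let
$\gamma$ be a gate with unit $\nu$.
\begin{enumerate}
\item[(a)] Every state is either \emph{free}, that is, on both sides and in
  no thread of $\nu$, or \emph{bound}, that is, on exactly one side and in
  exactly one thread. Each thread $(d,u)$ has transitions $d_0\to d_i$,
  $u_i\to d_j$, $u_j\to u_0$ with $\{i,j\}=\{1,2\}$.
\item[(b)] If $p\leq q$ are bound, then each state of the thread of $p$ is
  below the state of the thread of $q$ on the same side.
\item[(c)] If $Z$ is a union of threads and free up states, then $\dn Z$ is
  closed under predecessors for $\nu$ and for $\gamma$.
\end{enumerate}
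\end{proposition}
\begin{proof}[Proof Idea]
A thread has to visit both operands of $\nu=\gamma(\nu,\nu)$, so it
performs a depth-first search, as in~\cite{bc08}. The full proof is in
App.~\ref{ax-thread}.
\end{proof}

Reversing all transitions exchanges $D$ and $U$ and preserves our
hypotheses, so each statement has a \emph{dual}.

Suppose that $\lambda_x=\gamma(x,\square)$ and $\rho_x=\gamma(\square,x)$
belong to $G$, where $x=ex$. The unit laws and Prop.~\ref{prop-group}(b)
give
\begin{equation}\label{eq-lambda}
 \lambda_x\nu=\rho_x\nu=x,\quad
 \lambda_x\text{ fixes side $2$ pointwise},\quad
 \rho_x\text{ fixes side $1$ pointwise}.
\end{equation}
Hence the threads of $x$ cover the same states as those of $\nu$, join
opposite sides, and satisfy Prop.~\ref{prop-thread}(b).

\subsection{Arithmetic Case: Loop Tests Are Needed}

\begin{proposition}\label{prop-one}
Every walker over $\A_1$ is forward tame.
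\end{proposition}
\begin{proof}
Let $\W$ be a counterexample with the fewest states. Sources play no role.
We may assume that the root relation just sends each $u$ to a new sink
$\hat u$. Indeed, suppose that this modified walker is forward tame. By
locality its forward view at the root is then constant too. Paths of $\W$
are concatenations of its paths and of root transitions, so $\W$ is forward
tame. By Prop.~\ref{prop-red}, $\W$ is reduced.

Fix one gate for $+$, and let $B_1,B_2$ be the sets of bound states on its
two sides. Adding any expression is transparent, so \eqref{eq-lambda}
applies to all $0$-trees and $1$-trees. In particular, all gates for $+$
and $\times$ have the same set $B=B_1\cup B_2$ of bound states.

Given a $0$-tree $\zeta$ and a $1$-tree $\tau$, let $h$ map $0$ and $1$ to
trees with these behaviours, $+$ to a gate with unit $\zeta$, and $\times$
to a gate with unit $\tau$. What follows holds for every choice of $\zeta$
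and $\tau$.

\paragraph{Connectivity}
No proper nonempty set $Q\subseteq X$ is closed under successors for all
the patterns $h(f)$. Otherwise, restrict the walker induced by
$(h,\square)$ to $Q$. The restriction is forward tame by minimality. After
a refinement, each state of $Q$ therefore reaches a fixed set of sinks from
every joint. In the walker now induced, delete $Q$ and redirect transitions
into $Q$ to these sinks. This smaller walker is forward tame, and hence so
is $\W$, a contradiction.

By Prop.~\ref{prop-thread}(c), it follows that
\begin{equation}\label{eq-all}
 \dn Z=X
\end{equation}
whenever $Z$ consists of one free up state, or is nonempty and is a union
of threads both for $\zeta$ and for $\tau$.

\paragraph{Sinks}
Let $o$ be a sink other than the $\hat u$. Regard it as an extra up state
that only moves from children to their parent. This preserves all equations
between behaviours, as well as Prop.~\ref{prop-group}(a), and $o$ is free.
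So $X\cap\dn o$ is closed under predecessors, and is therefore $\emptyset$
or $X$. In the first case no state reaches $o$. In the second case every
state at a joint does, provided that the pattern above the joint ends with
the behaviour $e$. This will hold for the two top contexts used below. It
thus suffices to make constant the set of up states of the root that each
state at a joint reaches.

\paragraph{Tracks}
If $\zeta$ and $\tau$ have the same threads, this is achieved by $(h,E)$.
Ignoring sinks, every joint then has behaviour $\zeta$ below it and $e$
above it. So their threads differ, and $B\neq\emptyset$.

By Prop.~\ref{prop-thread}(b), the partner maps of $\zeta$ and $\tau$ are
isomorphisms of preorders from $B_1$ to $B_2$. Apply \eqref{eq-all} to the
set $Z$ of minimal elements of $B_1$ and of $B_2$. Every bound state is
below a state of $Z$, which by Prop.~\ref{prop-thread}(b) can be taken on
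the same side. Hence $\leq$ is an equivalence on each $B_i$. Call its
classes \emph{tracks}. A track has at most one down state and one up state.

Both $\zeta$ and $\tau$ induce perfect matchings on the tracks, which we
denote by the same letters. The same argument, applied to the states of one
cycle of $\zeta\cup\tau$, shows that
\begin{equation}\label{eq-cycle}
 \zeta\cup\tau\text{ is a single alternating cycle through all $2m$ tracks.}
\end{equation}
The number $m$ does not depend on $\zeta$ and $\tau$, and $m\geq2$ because
their threads differ.

No state of $B_1$ is comparable with a state of $B_2$. Indeed, if $p\leq q$
were such a pair, both partners of $p$ would lie in the track of $q$,
giving $m=1$. There is no free up state $u$ either. By \eqref{eq-all}, $u$
would be below some bound state and above its partner. Dually, there is no
free down state. So $X=B$, and $\leq$ is an equivalence whose classes are
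the tracks.

\paragraph{Wires}
Let $\gamma$ be either gate of $h$, with unit $\nu$. Each track lies on one
side of $\gamma$, since otherwise Prop.~\ref{prop-thread}(b) would make two
partners comparable. For each track $s$ on side $1$, draw the undirected
\emph{wires}
\[
 s_0\text{ --- }s_1\;,\qquad \nu(s)_1\text{ --- }s_2\;,\qquad
 \nu(s)_2\text{ --- }\nu(s)_0\;.
\]
Every transition of $\gamma$ between states stays in one track at one port,
or follows a wire. For transitions that do not go from one hole to the
other, this holds because they are transitions of $e$. Consider
$u_1\to d_2$, the other case being symmetric. We extend it along threads to
a path of $\gamma(\nu,\square)$ or $\gamma(\square,\nu)$. If $u$ is on side
$2$, its partner is below $d$, hence equal to $d$. If $d$ is on side $1$,
its partner is above $u$, hence equal to $u$. In the remaining case we get
$u\leq d$ with $u$ and $d$ on opposite sides, which is impossible.

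It follows that the matching of $\gamma(x,x')$ is obtained from those of
$x$ and $x'$ by following wires. This is the concatenation of diagrams in
the Brauer monoid~\cite{brauer}.

\paragraph{Addition Makes $m$ Even}
Read $\zeta$ and $\tau$ as bijections from side $1$ to side $2$ of $h(+)$.
The sum of $j$ copies of $\tau$ has the matching
$\zeta(\zeta^{-1}\tau)^j$, and $\zeta^{-1}\tau$ is an $m$-cycle. If $m$ were
odd, the sum of $m$ copies would be a $1$-tree with the matching $\zeta$,
contradicting \eqref{eq-cycle}. So $m$ is even.

\paragraph{Multiplication Traps the Walker}
Now use the sides of $h(\times)$. Replace $\zeta$ by a product of copies of
itself whose matching is idempotent in the Brauer monoid, and choose $h(+)$
accordingly. We claim that no edge of $\zeta$ \emph{crosses} from one side
to the other.

Suppose that $\{a,b\}$ does, with $a$ on side $1$. In the concatenation
$\zeta\zeta=\zeta$, the path from $a$ starts with this edge in the first
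copy and ends with it in the second. In between it alternates edges of
$\tau$ and of $\zeta$. None of these edges of $\zeta$ crosses, since a
crossing edge would end the path. The middle part leads from $b$ to $a$, so
it covers all the rest of the cycle~\eqref{eq-cycle}. The cycle thus
changes side exactly $m+1$ times: once on each edge of $\tau$, and once on
$\{a,b\}$. This is impossible, since $m+1$ is odd.

Let $C=h(0\times(\square\times0))$. As no edge of $\zeta$ crosses, every
wire that leaves the hole of $C$ leads back to the hole. So no state at a
joint reaches the root. The expansion $(h,C)$ shows that $\W$ is forward
tame, a contradiction.
\end{proof}

\subsection{Coindexation Case: Subtree Tests Are Needed}

Trapping the walker is of no use against loop tests. This time we show that
a walker which retains any information about values contains a copy of the
network. Under a connecting context, that copy is strongly connected.

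\begin{proposition}\label{prop-two}
Every walker over $\A_2$ is tame.
\end{proposition}

For the proof, let $\W$ be a counterexample with the fewest states; it is
reduced. Fix an $\iota$-tree $\nu$ and a gate $\gamma$ for $\circ$ with unit
$\nu$. A \emph{matching tree} is a $v$-tree for a matching $v$. If $x$ is a
$v$-tree for a bijection $v$, then \eqref{eq-lambda} applies. The elements
$\lambda_x$ provide lifts of all of $\Sym(L)$, and the $\rho_x$ of all of
$\Sym(R)$. Every matching tree is of the form $g\nu$ with $g\in G$.

\subsubsection{Colouring the States}

\begin{claim}\label{cl-cell}
The bound states have a $G$-invariant partition into \emph{cells}, with the
following property. For each matching $v$ there is an involution $\mu_v$ on
cells, such that the partners in $v$-trees of any state of a cell $c$ are
exactly the states of $\mu_v(c)$. If $g$ lifts $\alpha$, then
$g\mu_v=\mu_{\alpha v}g$.
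\end{claim}
\begin{proof}
For trees $x,x'$ whose values are bijections,
$\lambda_x\lambda_{x'}=\lambda_{\gamma(x,x')}$. Indeed, both elements fix
side $2$ and send $\nu$ to the same tree, so they agree on all states. The
$\lambda_x$ therefore form a group $\Lambda$, and those coming from
$\iota$-trees form a normal subgroup $\Lambda_0$. On side $1$, let the cells
be the $\Lambda_0$-orbits of bound states. Use the $\rho_x$ in the same way
on side $2$.

By \eqref{eq-lambda}, the partners of a state in $\iota$-trees form the
cell of its partner in $\nu$. So the threads of $\iota$-trees form disjoint
complete bipartite graphs between cells. By applying lifts, the threads of
$v$-trees form disjoint complete bipartite graphs too. Let $\mathcal C_v$ be
the family of their parts. If $v$ is a bijection then
$\mathcal C_v=\mathcal C_\iota$, because $\Lambda$ permutes the cells. The
union of two matchings $v,v'$ is bipartite, so some symmetry sends $v$ to
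$\iota$ and $v'$ to a bijection. Hence $\mathcal C_v=\mathcal C_{v'}$, and
the claim follows.
\end{proof}

\begin{claim}\label{cl-colour}
For each cell $c$, either $\mu_v(c)$ does not depend on $v$, or there is a
strand $s$ such that $\mu_v(c)=\mu_{v'}(c)$ iff $v(s)=v'(s)$.
\end{claim}
\begin{proof}
Let $F(v)=\mu_v(c)$. We first show that $F$ is not injective. By symmetry,
let $c$ be on side $1$. Let $w$ be a matching that pairs $l_1$ with $l_2$,
and let $\lambda\in\Lambda$ lift the transposition $\alpha=(l_1\,l_2)$. If
$F(w)$ is on side $2$, then $\lambda$ fixes it and commutes with $\mu_w$.
So $\lambda$ fixes $c$, and $F(\alpha\iota)=\lambda F(\iota)=F(\iota)$. If
$F(w)$ is on side $1$, then the $\rho_x$ fix both $c$ and $F(w)$. So
$F(\beta w)=F(w)$ for all $\beta\in\Sym(R)$.

Let $S$ be the group of symmetries having a lift that fixes $c$. Split
$\Sigma$ into any two halves $L',R'$ of equal size. Conjugating
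\eqref{eq-lambda} shows that $S$ contains $\Sym(L')$ or $\Sym(R')$. Call two
strands equivalent if they are equal or their transposition is in $S$.
There cannot be two disjoint inequivalent pairs, since we could put one in
each half. So $S$ contains $S'=\Sym(\Sigma\setminus\{s\})$ for some $s$.

The group $S'$ is transitive on matchings and permutes the fibres of $F$.
Fix $v$, and let $H\leq S'$ be the stabiliser of its fibre. Since $F$ is
not injective, $H$ strictly contains the stabiliser of $v$ in $S'$. The
transpositions of $H$ define an $H$-invariant partition of
$\Sigma\setminus\{s\}$. It is strictly coarser than the partition into
$\{v(s)\}$ and the other pairs of $v$. These pairs can be permuted
arbitrarily, so it has either one class, or the two classes $\{v(s)\}$ and
$\Sigma\setminus\{s,v(s)\}$. Accordingly $H$ is $S'$ or
$\Sym(\Sigma\setminus\{s,v(s)\})$, which gives the two cases.
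\end{proof}

In the first case, $c$ and its states are \emph{colourless}. In the second
they have \emph{colour} $s$. A lift of $\alpha$ changes colour $s$ into
$\alpha s$. By \eqref{eq-lambda}, colours in $L$ are therefore on side $1$
and colours in $R$ on side $2$.

\begin{claim}\label{cl-some}
Some cell has a colour.
\end{claim}
\begin{proof}
Suppose not. Then the threads of every matching tree join opposite sides,
so only $e\in\Lambda$ can fix such a tree. Take $w$ and $\lambda$ as in the
previous proof. There are as many $w$-trees as $\iota$-trees, namely
$|\Lambda_0|$. The group $\Lambda_0$ acts freely on them, hence
transitively. Since $\lambda$ also maps $w$-trees to $w$-trees, it belongs
to $\Lambda_0$. Thus $\lambda$ lifts both a transposition and the identity,
and so $e$ lifts a transposition. The symmetries lifted by $e$ form a normal
subgroup, which must then be all of $\Sym(\Sigma)$.

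Consequently $\nu$ is a $v$-tree for every matching $v$, and every element
of $G$ lifts every symmetry. Let $y$ be a $Y$-tree. Using any probe, we see
that $y=\gamma(\nu,ey)$ is a matching tree, say $g\nu$. Then $\nu=g^{-1}y$
is a $Y$-tree. We can thus choose $h$ with behaviour $\nu$ for both
constants, $e$ for all unary labels, and $\gamma$ for $\circ$. Under
$(h,E)$, every joint has behaviour $\nu$ below it and $e$ above it. So $\W$
is tame, a contradiction.
\end{proof}

\subsubsection{A Copy of the Network}

Conjugates of elements of $\Lambda$ provide \emph{local lifts}. For any two
halves $L',R'$, every element of $\Sym(L')$ has a lift that fixes all states
with colours in $R'$. Moreover, the lifts of the identity with this
property act transitively on each cell with colour in $L'$.

If $c$ has colour $s$, then $\mu_v(c)$ has colour $v(s)$. Indeed, the
matchings that pair these two cells are those containing $\{s,v(s)\}$, so
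the colour is $s$ or $v(s)$. It is not $s$ when $v=\iota$, because the two
cells are on opposite sides, and the general case follows by a lift. Call
$c$ and $\mu_v(c)$ \emph{neighbours}. Each coloured cell has exactly one
neighbour of every other colour.

Let $P$ be the set of states of one connected component of coloured cells,
and let $G_P$ be its stabiliser. Then $P$ is a union of threads of every
matching tree. It has down and up states of every colour. Local lifts fix
some of its cells, so they lie in $G_P$. Hence every symmetry has a lift in
$G_P$.

\begin{claim}\label{cl-sheet}
The set $P$ has exactly one down cell and one up cell of each colour. If
$p\leq q$ with $p,q\in P$, then $q\leq p$, and $p$ and $q$ have the same
colour.
\end{claim}
\begin{proof}
Let $c\neq c'$ have a common neighbour $b$, so their colours differ. Let
$b'$ be a neighbour of $c$ whose colour is not that of $c'$. A local lift
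that exchanges the colours of $c$ and $c'$ and fixes $b$ and $b'$ must send
$c$ to $c'$. So $b'$ is a neighbour of $c'$ too. Having a common neighbour
is therefore transitive, as one sees by choosing a neighbour of a fresh
colour. This proves the first statement. It follows that $G_P$ is
transitive on $P\cap D$ and on $P\cap U$, so each of these sets is an
antichain.

Now let $p\leq q$, where one state is down and the other up. Write
$\bar p,\bar q$ for their partners in $\nu$. If their colours differ, use
$G_P$ to make them $l_1$ and $r_2$. Then Prop.~\ref{prop-thread}(b) gives
$\bar p\leq q$, so $\bar p=q$. This is absurd, as $\bar p$ has colour $r_1$.
So the colours agree, and $\bar p\leq\bar q$. Sending $\bar p$ to $q$ by an
element of $G_P$, we get $q\leq p'$ for some $p'\in P$ with the direction
of $p$. Then $p\leq p'$, so $p'=p$.
\end{proof}

By Prop.~\ref{prop-thread}(c), transported by $G$, the set $\dn P$ is closed
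under predecessors for $\gamma$ and for all matching trees. By
Claim~\ref{cl-sheet}, if $p\in P$ and $p\leq q\in\dn P$, then $q\leq p$.
With \eqref{eq-thread}, this gives for each matching tree $\sigma$:
\begin{equation}\label{eq-tight}
 \text{if }(d,u)\in\sigma,\ d\in P,\ u\in\dn P,\text{ then }d\leq u
 \text{ or }(d,u)\text{ is a thread of }\sigma.
\end{equation}
Fix a $Y$-tree $y$. A \emph{turn} is a pair $(d,u)\in y$ with $d,u\in P$ and
$d\not\leq u$.

\begin{claim}\label{cl-turn}
Each turn joins two distinct colours of one block of $Y$. Each state of $P$
belongs to a turn.
\end{claim}
\begin{proof}
Let $(d,u)$ be any pair of $y$. Take a lollipop probe $(v,\alpha)$ that
exposes the colours of $d$ and $u$, if they have any. Let $g\in G_P$ lift
$\alpha$, let $x$ be a $v$-tree, and let $\sigma=\gamma(x,gy)$, a matching
tree. Each of $gd$ and $gu$ is on side $2$, or else is colourless.

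If $gd$ is on side $2$, put $d^*=gd$. Otherwise let $d^*$ be the partner in
$x$ of the partner of $gd$ in $\nu$; it lies in the cell of $gd$. In both
cases $d^*_0$ reaches $(gd)_2$, by Prop.~\ref{prop-thread}(a). Define $u^*$
dually. Then $(d^*,u^*)\in\sigma$, and $d^*,u^*$ lie in the $G_P$-orbits of
$d,u$. Hence $\dn P$ is closed under predecessors for $y$ as well.

Suppose now that $d\in P$, $u\in\dn P$ and $d\not\leq u$, so that $d^*=gd$.
The state $u$ is not colourless. Otherwise \eqref{eq-tight} gives
$gd\leq u^*$, hence $u^*\leq gd$, and every element fixing $u^*$ fixes
$gd$. But each element of $\Sym(L)$ has a lift fixing $u^*$. This is clear
on side $2$. On side $1$, a lift $\lambda\in\Lambda$ of $\beta$ maps a
colourless cell $c$ to $\mu_{\beta\iota}\mu_\iota(c)=c$, and we correct it by
an element of $\Lambda_0$. The same holds for $\Sym(R)$. Both groups would
then fix the colour of $gd$, which is absurd.

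So $u^*=gu$, and $(gd,gu)$ is a thread of $\sigma$ by \eqref{eq-tight}. Thus
$u\in P$ and $(d,u)$ is a turn. By the choice of the probe, its colours are
distinct and lie in one block.

Finally, let $d\in P$, and build $\sigma$ from a probe exposing its colour.
Realise the thread of $gd$ in $\sigma$ by a path with the fewest visits to
the two operands. It makes some visit, since otherwise the thread would
belong to $\leq$. All its states are in $\dn P$. Its first transition leads
to a down state above $gd$, hence to $(gd)_2$. The ensuing visit is not a
pair of $\leq$, since $\gamma=\gamma(e,e)$ absorbs such visits. By the
previous paragraph it is the image under $g$ of a turn from $d$. Up states
are dual.
\end{proof}

\begin{claim}\label{cl-copy}
For each strand $s$, the set $P$ has exactly two states $d^s,u^s$ of colour
$s$, and $d^s\leq u^s\leq d^s$. Moreover $(d^s,u^{s'})\in y$ whenever $s$ and
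$s'$ lie in one block of $Y$.
\end{claim}
\begin{proof}
We first show the following, for every triple $\{a,b,c\}$.
\begin{quote}
$(\dagger)$ Let $d,u\in P$ have colour $a$. If there are turns from $d$ to
colour $b$ and from colour $c$ to $u$, then $d\leq u$.
\end{quote}
Take a turn in another triple, from colour $b'$ to colour $c'$. Take a probe
$(v,\alpha)$ that exposes $a$ and has a bubble with links $bb'$ and $c'c$.
Build $\sigma=\gamma(x,gy)$ as before. Along a link, an up state of $P$
passes through $\gamma$, a thread of $x$, and $\gamma$ again. It then
re-enters $gy$ in a down state of $P$ at the other end of the link.

The two links use four distinct colours of $x$. By applying to $x$ two local
lifts of the identity, each fixing three of these colours, we can prescribe
both states of re-entry within their cells. Since $P$ has one down cell per
colour, we can thus chain the three turns into a path. Hence
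$(gd,gu)\in\sigma$. This pair is not a thread, as its colours agree, so
$d\leq u$ by \eqref{eq-tight}.

The premise of $(\dagger)$ holds for some ordering $a,b,c$ of a triple.
Otherwise, by Claim~\ref{cl-turn}, all turns from or to a given colour would
involve one and the same other colour. This would be a perfect matching on
three points. So, by Claim~\ref{cl-sheet} and the transitivity of $G_P$, the
set $P$ splits into \emph{tracks} $\{d,u\}$ with $d\leq u\leq d$. All
colours have the same number of tracks. Since $y=ey$, the relation $y$ is
transitive on tracks.

Keep this ordering $a,b,c$. By $(\dagger)$, a single track $k$ of colour $a$
has all the turns to $b$ and all the turns from $c$. Suppose that $k'$ is
another track of colour $a$. It has a turn to $c$ and a turn from $b$. By
transitivity there is a turn from $b$ to $c$. Apply $(\dagger)$ at colour
$b$: the track entered by the turn from $k$ has a turn to $c$. By
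transitivity, $k$ has a turn to $c$. Now $(\dagger)$ at colour $a$, with $b$
and $c$ exchanged, gives $k=k'$, a contradiction.

So there is one track per colour. On each block of $Y$, we get a transitive
relation in which every point has a successor and a predecessor other than
itself. On two or three points, such a relation is complete.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop-two}]
Choose $h$ with behaviours $\nu$ for $\iota$, $y$ for $Y$, $\gamma$ for
$\circ$, and a lift in $G_P$ for each unary label. Let $C=E[h(C_0)]$, with
$C_0$ from Example~\ref{ex-conn}. Represent the strand $s$ of a node of
$C_0[t]$ by the states $d^s,u^s$ at the root of its pattern. These two
vertices reach each other. By Claim~\ref{cl-copy},
Prop.~\ref{prop-thread}(a) and Prop.~\ref{prop-group}(b), the walker can
follow every link of the network in both directions. For valid $t$, all the
vertices $(n,p)$ with $n$ a joint and $p\in P$ therefore reach one another.

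In the walker induced by $(h,C)$, delete $P$. Redirect the transitions into
$P$ to a new sink, and let those out of $P$ start from a new source. A path
through a deleted vertex exists iff its origin reaches the new sink and the
new source reaches its end. So the views of the new walker determine those
of the old one. The new walker has fewer states and is therefore tame. Hence
$\W$ is tame, a contradiction.
\end{proof}

\section{Conclusion}

Loop tests and subtree tests each add expressive power to \PDL\ on trees.
Together with~\cite{tcs}, this shows that every inclusion in the chain
$\PDL\subseteq\mathrm{FO}^*\subseteq\mathrm{FO(MTC)}\subseteq\mathrm{MSO}$
is strict.

For the combination of grammars and formul\ae\ proposed in~\cite{bs}, this
marks a limit on what the formula can do. The parity of a subexpression is
an inessential feature in the sense of Kracht~\cite{kracht97}, since the
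rest of the tree determines it. \PDL\ can even compute it at the root. Yet
a filter that uses it at inner nodes may need it recorded in the grammar.

Our first separation uses both field operations. We leave open whether
\PDL\ can find the true subformul\ae\ of a formula built from conjunction
and disjunction alone.

\begin{thebibliography}{99}
\bibitem{pdltree} L.~Afanasiev, P.~Blackburn, I.~Dimitriou, B.~Gaiffe,
E.~Goris, M.~Marx, and M.~de~Rijke. PDL for ordered trees. \emph{J. Applied
Non-Classical Logics}, 15(2):115--135, 2005.
\bibitem{boc} M.~Ben-Or and R.~Cleve. Computing algebraic formulas using a
constant number of registers. \emph{SIAM J. Comput.}, 21(1), 1992.
\bibitem{bc06} M.~Boja\'nczyk and T.~Colcombet. Tree-walking automata cannot
be determinized. \emph{Theor. Comput. Sci.}, 350(2--3):164--173, 2006.
\bibitem{bc08} M.~Boja\'nczyk and T.~Colcombet. Tree-walking automata do not
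recognize all regular languages. \emph{SIAM J. Comput.}, 38(2):658--701,
2008.
\bibitem{bsss} M.~Boja\'nczyk, M.~Samuelides, T.~Schwentick, and
L.~Segoufin. Expressive power of pebble automata. In \emph{ICALP}, LNCS 4051,
pages 157--168, 2006.
\bibitem{bs} A.~Boral and S.~Schmitz. Model checking parse trees. arXiv
preprint, 2012; in \emph{LICS}, 2013.
\bibitem{brauer} R.~Brauer. On algebras which are connected with the
semisimple continuous groups. \emph{Ann. of Math.}, 38(4), 1937.
\bibitem{tc} B.~ten Cate. The expressivity of XPath with transitive closure.
In \emph{PODS}, pages 328--337, 2006.
\bibitem{tcs} B.~ten Cate and L.~Segoufin. Transitive closure logic, nested
tree walking automata, and XPath. \emph{J. ACM}, 57(3), 2010.
\bibitem{kracht95} M.~Kracht. Syntactic codes and grammar refinement.
\emph{J. Logic, Language and Information}, 4(1), 1995.
\bibitem{kracht97} M.~Kracht. Inessential features. In \emph{Logical Aspects
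of Computational Linguistics}, LNCS 1328, 1997.
\bibitem{mo} O.~Martynova and A.~Okhotin. Nondeterministic tree-walking
automata are not closed under complementation. arXiv:2412.02618, 2024.
\bibitem{marx} M.~Marx. Conditional XPath. \emph{ACM Trans. Database Syst.},
30(4), 2005.
\bibitem{mp} J.~S. Montague and R.~J. Plemmons. Maximal subgroups of the
semigroup of relations. \emph{J. Algebra}, 13, 1969.
\end{thebibliography}

\appendix

\section{Reduced Walkers: Propositions~\ref{prop-red}
and~\ref{prop-group}}\label{ax-red}

Relations are composed from left to right.

\begin{proof}[Proof of Prop.~\ref{prop-red}]
Let $\W$ be such a walker. Suppose that a neutral context $I$ has a
behaviour $g$ with $g^\downarrow=a^\downarrow b^\downarrow$ via $D'$ and
$g^\uparrow=b^\uparrow a^\uparrow$ via $U'$, where $|D'|+|U'|<|X|$. One of
the two factorisations may be trivial. Then $g=ab$ for two behaviours glued
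along $X'=D'\uplus U'$, defined as follows. They have the indicated through
relations. The behaviour $a$ receives the other transitions of $g$ that
involve port $0$, and $b$ receives the rest.

Let $\W'$ have states $X'$, behaviours $b\,\delta(f)(a,\dots,a)$, and the
root relation of $\W$ composed with $a$. Let $h_I$ map each label $f$ to
$I[f]$. In the graph of $\W$ on $h_I(t)$, replace each inserted copy of $I$
by $a$ above $b$. This preserves reachability between the remaining
vertices. The result is the graph of $\W'$ on $t$, with its transitions
spelled out as paths.

By minimality, some $(h,C)$ makes the (forward) view of $\W'$ constant.
Refine it by $(f\mapsto f(J,\dots,J),J)$, where $J\neq\square$ is neutral.
Every new joint $n$ is the hole of a copy of $h(J)$ whose two ports are old
joints. The vertices of $\W$ at the root of the copy of $I$ above $n$ lie in
the spelled-out graph of that copy of $h(J)$. By locality, their (forward)
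view is the same for all $n$. So $\W$ is (forward) tame, a contradiction.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop-group}]
For unary behaviours $g$ and $k$, following paths gives
\[
 (gk)^\downarrow=g^\downarrow(k^\cup g^\cap)^*k^\downarrow\;,\qquad
 (gk)^\cup=g^\cup\cup g^\downarrow(k^\cup g^\cap)^*k^\cup g^\uparrow\;.
\]
Exchanging top and bottom gives the formul\ae\ for $(gk)^\uparrow$ and
$(gk)^\cap$.

(a) Let $N=(e^\cup e^\cap)^*$ and $Q=Ne^\downarrow$. From $ee=e$ we get
$e^\downarrow=e^\downarrow Q$ and $QQ=Q$. So $Q$ is transitive, and every
pair of $Q$ is joined by arbitrarily long $Q$-paths. Such a path passes
through some $d$ with $(d,d)\in Q$. Thus $Q$, and with it $e^\downarrow$,
factors via the classes of mutually related reflexive elements. As the
walker is reduced, there are $|D|$ classes, so $Q$ is a partial order.

For each $d$, choose $p(d)$ with $(d,p(d))\in N$ and
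$(p(d),d)\in e^\downarrow$. The $e^\downarrow$-successors of $p(d)$ are then
exactly the $Q$-successors of $d$. Hence $p$ is injective, so it is a
permutation. Also $(p(d),d)\in Q$, so $p$ is the identity. Thus
$e^\downarrow=Q$. Symmetrically, $e^\uparrow$ is a partial order. With
reflexivity known, the four formul\ae\ for $ee=e$ show that $\leq$ is
transitive.

(b) Let $g\in G$. Every transition of $g$ other than a through transition is
present in $gg^{-1}$ or in $g^{-1}g$, hence in $e$. Every such transition of
$e$ is present in $eg$ or in $ge$, hence in $g$. So $g$ differs from $e$
only in its through relations. Since $N\subseteq{\leq}$ and $g=ege$, we get
$(gk)^\downarrow=g^\downarrow k^\downarrow$ on $G$.

Taking images under $g^\downarrow$ is therefore an automorphism of the
lattice of upward closed subsets of $D$. It permutes the join-irreducible
sets, which are the principal ones. This defines the action on $D$, and the
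action on $U$ is symmetric. The action determines the through relations, so
it is faithful. The formul\ae\ for $(ge)^\cup$ and $(eg)^\cap$ show that it
preserves the reflections. Finally, if $x=ex$, then $x$ contains $e^\cup$,
$xe^\cap x$ and $e^\downarrow xe^\uparrow$. So the relation $gx$ is
$g^\downarrow xg^\uparrow$, which is the image of $x$ under $g$.

(c) Let $\beta$ be the behaviour of $E[f(E,E)]$. Put
\[
 j=\beta(\square,\nu)\;,\qquad k=\beta(j^{-1}\nu,\square)\;,\qquad
 \gamma=\beta(j^{-1},k^{-1})\;.
\]
Both $j$ and $k$ lie in $G$ and lift the identity, and so do their inverses.
We have $k\nu=jj^{-1}\nu=\nu$. Hence
$\gamma(\square,\nu)=\beta(j^{-1},\nu)=e$ and
$\gamma(\nu,\square)=kk^{-1}=e$.
\end{proof}

\section{Threads: Proposition~\ref{prop-thread}}\label{ax-thread}

We use three observations.
\begin{enumerate}
\item[(i)] A path in $\gamma$ that uses $\nu$ in at most one hole, and has
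  no end at that hole, is a path of $\gamma(\nu,\square)$ or
  $\gamma(\square,\nu)$. Its ends are therefore related by $\leq$. In
  particular, if $(d,u)\in\nu$ and $d,u$ share a side, then $d\leq u$.
\item[(ii)] Since $\gamma=e\gamma(e,e)$, we may lower the origin or raise
  the target of a transition, keeping their directions. Also, for $j\geq1$,
  if $p_i\to d_j$, $d\leq u$ and $u_j\to q_k$, then $p_i\to q_k$.
\item[(iii)] Since $\nu=e\nu$, the relation $\nu$ contains $e^\cup$,
  $\nu e^\cap\nu$ and $e^\downarrow\nu e^\uparrow$.
\end{enumerate}

\paragraph{Shape of a Thread}
Let $(d,u)$ be a thread. Realise it in $\gamma(\nu,\nu)=\nu$ by a path with
the fewest visits to the holes. By (i), it visits both. Let $d'$ be its
first entry into one hole and $u'$ its last exit from it. By (i), $d\leq d'$
and $u'\leq u$. By (i) and (iii), $(d',u')\in\nu$. So $(d',u')=(d,u)$, and
by minimality this is the only visit to that hole. The path thus has the
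shape stated in~(a).

Call the thread \emph{rightward} if it visits hole $1$ first, and
\emph{leftward} otherwise. By (i), $d$ and $u$ share no side, so each is on
exactly one. If $(d,u')$ is another thread, it has the same orientation,
say rightward. The path $u_1,d_2,u'_2,u'_0$ gives $u\leq u'$, and
symmetrically $u'\leq u$. So $d$ is in only one thread, and dually so is
$u$.

\paragraph{The Other States Are Free}
Suppose that $d$ is in no thread and not on side $2$. Then $d_0$ reaches
$d_2$ in $\gamma(\nu,\square)$ by a path that visits hole $1$. By (i) and
(iii) a single visit suffices, say $d_0,d'_1,u'_1,d_2$. By (ii), we have
$d'\not\leq u'$, and we may take $(d',u')$ to be a thread. Also $d\leq d'$.

If this thread were rightward, the path $d'_0,d'_1,u'_1,d_2$ would give
$d'\leq d$, so $d=d'$. Hence it is leftward. The paths $d_0,d'_1,u'_1,u'_0$
and $u'_2,d'_1,u'_1,d_2$ then give $d\leq u'\leq d$.

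Now $d$ is not on side $1$ either. Otherwise (ii), applied to $d_0\to d_1$,
$d\leq u'$ and $u'_1\to d_2$, would put it on side $2$. The mirror argument
therefore gives a rightward thread $(d'',u'')$ with $d\leq u''\leq d$. Then
$u'=u''$, although they are on different sides. So every down state outside
the threads is on both sides. Up states are dual. This proves~(a).

\paragraph{Comparing Threads}
Let $(d,u)$ and $(d',u')$ be the threads of $p$ and $q$. In each of the four
cases for $p\leq q$, (iii) gives $(d,u')\in\nu$. Assume by symmetry that
$(d,u)$ is rightward. If $(d',u')$ is rightward, the paths
$d_0,d_1,u'_1,d'_2$ and $u_1,d_2,u'_2,u'_0$ give $d\leq d'$ and $u\leq u'$.
If it is leftward, the paths $d_0,d_1,u'_1,u'_0$ and $u_1,d_2,u'_2,d'_1$
give $d\leq u'$ and $u\leq d'$. This proves~(b).

\paragraph{Closure Under Predecessors}
Let $(d,u)\in\nu$ with $u\leq z\in Z$. To show $d\in\dn Z$, we may assume by
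\eqref{eq-thread} that $(d,u)$ is a thread. If $z$ is bound, apply~(b). If
$z$ is a free up state, then $(d,z)\in\nu$, and $d\leq z$ by~(i).

For $\gamma$, observation (i) covers all transitions except those from one
hole to the other. By symmetry, consider $u_1\to d_2$ with $d\leq z\in Z$.
Let $u'$ be $z$ if $z$ is an up state, and its partner otherwise. Then
$u'\in Z$ and $(d,u')\in\nu$. If $u'$ is on side $2$, the path
$u_1,d_2,u'_2,u'_0$ gives $u\leq u'$. Otherwise $u'$ is in a leftward thread
$(d',u')$ with $d'\in Z$, and the path $u_1,d_2,u'_2,d'_1$ gives $u\leq d'$.
In both cases $u\in\dn Z$. This proves~(c).\qed

\end{document}
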